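\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,left=29mm,right=29mm,top=25mm,bottom=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bl}{{\boldsymbol\ell}}
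\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of projective unique ergodicity]
{A Short Proof of Unique Ergodicity for the Projective Process of the
2D Stochastic Navier--Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lian, Liu and Lu: for diagonal noise
with two sided power law bounds, the projective process of the two
dimensional Navier--Stokes equation has exactly one invariant probability
measure. The Furstenberg--Khasminskii formula follows.

Existence rests on the monotonicity of a low Fourier mode of the tangent
vector in one Gaussian coordinate of the noise. For uniqueness, two tangent
directions are run over the same fluid trajectory, and linearity keeps them
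close for a positive fraction of the time. Only classical results on the
fluid equation are quoted, and none on the projective process.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ergodic approach to turbulence describes a fluid by an invariant measure
and quantifies its instability by the Lyapunov exponents of that measure
\cite{ER85}. For randomly forced flows in two dimensions the measure is
unique under broad conditions \cite{FM95,HM06,KS12}. The top exponent is then
studied through the direction of an infinitesimal perturbation, since the
Furstenberg--Khasminskii formula expresses it as an average over the
stationary law of that direction. This is the route to positivity of the
exponent for Galerkin truncations in \cite{BPS24}.

This paper concerns the untruncated vorticity equation on $\T^2$,
\begin{align}\label{eq:sns}
 \dd w_t=\bigl(\nu\Delta w_t-B(w_t,w_t)\bigr)\dd t+Q\dd W_t,\qquad \nu>0,
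\end{align}
and its projective process $(w_t,[\rho_t])$, where $[\rho_t]$ is the line
spanned by a solution of the linearised equation. For radial power law noise,
Hairer, Punshon-Smith, Rosati and Yi \cite{HPSRY} constructed a stationary
law of this process, using the spectral median of \cite{HR} and a Wiener
chaos expansion. Lian, Liu and Lu \cite{LLL} extended the construction to
diagonal noise with two sided power law bounds and proved uniqueness. Their
proof combines a Lie algebraic density theorem for the joint Malliavin
derivative, anticipative shifts of the noise, Ramer's theorem and an
observability estimate. Punshon-Smith and Rosati \cite{PSR} gave another
proof of uniqueness, from nondegeneracy of the joint Malliavin matrix and a
localised anticipative coupling, and took existence from \cite{HPSRY}. Their
result also covers the sphere valued process and passive scalars, which are
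not treated here. Both proofs end with the asymptotic coupling criterion of
\cite{HMS11}. Unique ergodicity for certain finite rank noises and steady
forces appears in \cite{LLLZ}.

We reprove the theorem of \cite{LLL}, both existence and uniqueness, under
the same hypotheses; see Theorem~\ref{thm:main} and Corollary~\ref{cor:FK}.
The proof uses no chaos expansion, Malliavin matrix, H\"ormander condition or
asymptotic coupling.

The obstacle to existence is that the Dirichlet quotient
$N_t=\|\rho_t\|_{H^1}/\|\rho_t\|_{L^2}$ may escape to infinity. It cannot
grow quickly, by the classical backward uniqueness computation \cite{BT73}.
So if $N_t>M$ and the fluid is of moderate size, then $\rho$ has lost a
factor $e^{-cM}$ during the preceding time interval of length $1/M$. We show
that a low mode of $\rho_t$ is an increasing function of one well chosen
Gaussian coordinate of the noise, with a slope that is only polynomially
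small in $M$. An exponential loss is therefore very unlikely, and a dyadic
iteration bounds all moments of $N_t$. The transfer from high frequencies to
the eight lowest modes and the descent through scales are ideas of
\cite{HPSRY}, and a descent at a fixed ratio is used in \cite{LLL}. A small
ball estimate for a finite dimensional part of the tangent vector, obtained
from a quantitative H\"ormander argument, is used in \cite{LLLZ}. Slicing a
Gaussian measure into lines is the stratification method of \cite{DLS98}. The
simplification here is the monotonicity itself, which follows from a Neumann
series.

The difficulty in \cite{LLL,PSR} is to steer two solutions of the joint
process together. We avoid it by comparing two directions over one base
trajectory, where a single linear operator $U(t,0)$ acts on both. Finiteness
of the top exponent and compactness give an accessible direction $\psi$ for
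which $\|U(t,0)\psi\|$ is comparable to $\|U(t,0)\|$ for a positive fraction
of the time. At those times all directions close to $\psi$ have close images,
and this rules out two mutually singular ergodic laws. No contraction is
needed. The comparison of $\|U\psi\|$ with $\|U\|$ comes from the theory of
random matrix products \cite{BL85,BQ14}, and uniqueness from equicontinuity
at an accessible point is familiar from \cite{HM06,KPS10}. Accessibility is
proved with the first shell controls of \cite[Section~5.3]{LLL}, which follow
the approach of \cite{AS05}. The strong Feller property of the fluid alone
\cite{FM95} then lets us start both directions over the same base point.

\section{Preliminaries and main results}
\label{sec:prelim}

This section fixes the setting, lists the facts quoted about the base
equation, and states the results. Three routine lemmas are proved in
Appendix~\ref{sec:appendix}.

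Give $\T^2=(\R/2\pi\Z)^2$ its normalised Lebesgue measure and put
$e_\bk=e^{\mathrm i\bk\cdot x}$. Let $H^s$ be the space of real mean zero
distributions with norm
$\|f\|_{H^s}^2=\sum_{\bk\ne0}|\bk|^{2s}|\widehat f(\bk)|^2$, and let $H=H^0$.
An unmarked norm is the norm of $H$ or the operator norm on $H$. When the
time interval $[0,T]$ is clear, we write $CH^s$ and $L^rH^s$ for
$C([0,T];H^s)$ and $L^r(0,T;H^s)$.

In \eqref{eq:sns}, $B(f,g)=Kf\cdot\nabla g$ with
$K=\nabla^\perp(-\Delta)^{-1}$ and $\nabla^\perp=(-\partial_2,\partial_1)$,
and $W$ is a cylindrical Wiener process on $H$. The operator $Q$ is diagonal
in the real Fourier basis, and its eigenvalues on the two phases of every
frequency $\bk\ne0$ satisfy
\begin{align}\label{eq:q}
 c_Q|\bk|^{-a/2}\le|q_\bk^{\cos}|,\,|q_\bk^{\sin}|\le C_Q|\bk|^{-a/2},
 \qquad a>14,\qquad b:=\frac{a-3}2,
\end{align}
with $0<c_Q\le C_Q<\infty$. Thus $Q:H\to H^b$ is Hilbert--Schmidt. Constants
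may depend on $\nu$ and $Q$. Apart from textbook analysis, probability and
ergodic theory, we use the following classical facts
\cite[Chapters~2 and~3]{KS12}, \cite{HM06}.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} For each initial state $v\in H^b$, equation \eqref{eq:sns}
has a pathwise unique global solution. Almost surely it belongs to
$CH^b\cap L^2H^{b+1}$ on bounded intervals and depends continuously on $v$ in
$CH^b$.
\item\label{B2} The resulting Markov semigroup $P_t^{\rm base}$ has a unique
invariant probability measure $\mu$, and
$\int\|v\|_{H^2}^r\,\mu(\mathrm dv)<\infty$ for all $r\ge1$.
\end{enumerate}
The symbols $\bP_v$ and $\bP_\mu$ indicate the initial condition of the base.

The symmetrised nonlinearity is
\begin{align}\label{eq:S}
 \cS(f,g)=-B(f,g)-B(g,f)
 =\nabla^\perp\cdot\operatorname{div}(Kf\otimes Kg+Kg\otimes Kf).
\end{align}
Its complex bilinear extension satisfies
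\begin{align}\label{eq:Gamma}
 \cS(e_\bn,e_\bk)=\Gamma(\bn,\bk)e_{\bn+\bk},\qquad
 \Gamma(\bn,\bk)=\det(\bn,\bk)\bigl(|\bn|^{-2}-|\bk|^{-2}\bigr).
\end{align}
For $m\ge2$ the Sobolev space of order $m+1$ is an algebra. By duality and
interpolation, its elements are multipliers on the Sobolev spaces of all
orders in $[-m-1,m+1]$. Also, $L^1(\T^2)$ embeds in the Sobolev space of
order $-2$. Since $K$ gains one derivative, \eqref{eq:S} gives
\begin{align}
 \|\cS(f,g)\|_{H^{s-1}}&\le C\|f\|_{H^m}\|g\|_{H^s},
 \qquad m\ge2,\quad -4\le s\le m,\label{eq:product}\\
 \|\cS(f,g)\|_{H^{-4}}&\le C\|f\|_{H^{-1}}\|g\|_{H^{-1}}.
 \label{eq:product-low}
\end{align}

For a path $f\in L^2H^2$, let $U_f(t,s)$ be the solution operator on $H$ of
\begin{align}\label{eq:tangent}
 \partial_t\rho=\nu\Delta\rho+\cS(f,\rho).
\end{align}
The derivative cocycle of \eqref{eq:sns} is $U=U_w$, and we put
$\rho_t=U(t,0)\rho_0$. The space $\PP(H)$ of lines in $H$ carries the metric
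$d_\PP([p],[p'])=\min_\pm\|p\pm p'\|$, where $p,p'$ are unit vectors. By
\ref{B1} and Lemma~\ref{lem:linear}, $(w_t,[\rho_t])$ is a Feller process
with continuous paths on the Polish space $\mathsf X=H^b\times\PP(H)$, which
we equip with the sum metric. Its semigroup is denoted by $P_t$.

The theorem to be proved is \cite[Theorem~2.1]{LLL}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:q}. Then $(P_t)_{t\ge0}$ has one and only one invariant
probability measure $\hmu$ on $H^b\times\PP(H)$, and the base marginal of
$\hmu$ is $\mu$.
\end{theorem}

The same argument gives \cite[Corollary~2.2]{LLL}. Let
$\lambda_1=\lim_{t\to\infty}t^{-1}\log\|U(t,0)\|$. By Kingman's theorem this
limit exists and is constant $\bP_\mu$ almost surely.

\begin{corollary}\label{cor:FK}
The exponent $\lambda_1$ is finite and, with $p$ a unit representative,
\begin{align}\label{eq:FK}
 \lambda_1=\int_{\mathsf X}\bigl(-\nu\|\nabla p\|^2+\ip{v}{B(p,p)}\bigr)\,
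 \hmu(\mathrm dv,\mathrm d[p]).
\end{align}
For $\hmu$ almost every $(v,[p])$, one has
$t^{-1}\log\|U(t,0)p\|\to\lambda_1$, $\bP_v$ almost surely.
\end{corollary}

\section{A small ball estimate and existence}
\label{sec:existence}

This section bounds the moments of the Dirichlet quotient. We first show that
the tangent vector is unlikely to become very small in a short time, and then
apply this at each dyadic frequency scale.

\subsection{The mild equations on a short interval}

Put
\begin{align*}
 \cI(f,g)_t=\int_0^te^{\nu(t-s)\Delta}\cS(f_s,g_s)\dd s,\qquad
 Z_t=e^{\nu t\Delta}w_0+\int_0^te^{\nu(t-s)\Delta}Q\dd W_s,
\end{align*}
and $Y_t=e^{\nu t\Delta}\rho_0$. The base and tangent equations become
\begin{align}\label{eq:mild}
 w=Z+\tfrac12\cI(w,w),\qquad \rho=Y+\cI(w,\rho).
\end{align}
Since $\|e^{\nu t\Delta}\|_{H^{s-1}\to H^s}\le Ct^{-1/2}$, Young's inequality
and \eqref{eq:product}--\eqref{eq:product-low} give, on $[0,T]$ and for $m,s$
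as in \eqref{eq:product},
\begin{align}
 \|\cI(f,g)\|_{L^rH^s}&\le C\sqrt T\,\|f\|_{CH^m}\|g\|_{L^rH^s},
 \qquad r\in\{1,\infty\},\label{eq:I}\\
 \|\cI(f,g)\|_{CH^{-4}}&\le C\|f\|_{L^1H^{-1}}\|g\|_{CH^{-1}}.
 \label{eq:I-low}
\end{align}
When $r=\infty$, the path $\cI(f,g)$ in \eqref{eq:I} is continuous in $H^s$.

By \eqref{eq:I} and the contraction principle, there is $c_0>0$ with the
following property. If $R\sqrt T\le c_0$, then on the open ball
$\|Z\|_{CH^2}<R$ the first equation in \eqref{eq:mild} has a solution
$w\in CH^2$ which is a $C^1$ function of $Z$. It is the only solution in
$CH^2$, by \eqref{eq:I} applied on successive short intervals. Moreover,
\begin{align}\label{eq:local}
 \|w\|_{CH^2}\le2R,\qquad \|\cR_w-I\|_{E\to E}\le CR\sqrt T,\qquad
 \cR_w:=\bigl(I-\cI(w,\cdot)\bigr)^{-1},
\end{align}
where $E$ is any of $CH^2$, $CH$, $CH^{-1}$, $CH^{-4}$ and $L^1H^{-1}$. On
each of these spaces $\cR_w$ is given by the same Neumann series.

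\subsection{Monotonicity in one Gaussian coordinate}

The first lemma finds a perturbation of the base that moves a given tangent
vector into a low mode. Its lower bound is in the same norms as the upper
bound \eqref{eq:product-low}, with a constant independent of the frequency.

\begin{lemma}\label{lem:transfer}
There is $c_1>0$ such that the following holds. If $M\ge1$, $\|p\|=1$ and
$\|p\|_{H^1}\le2M$, then there are a real trigonometric polynomial $g$ with
frequencies in $0<|\bn|\le6M$, and a function
$\varphi=\cos(\bl\cdot x+\vartheta)$ with $|\bl|^2\in\{1,2\}$, such that
\begin{align*}
 \|g\|_{H^{-1}}\le1,\qquad \ip{\cS(g,p)}{\varphi}\ge c_1\|p\|_{H^{-1}}.
\end{align*}
\end{lemma}

\begin{proof}
The directions of the eight lattice vectors with $|\bl|^2\in\{1,2\}$ are
spaced by $\pi/4$. Given $\bk\ne0$, one of them therefore makes an angle in
$[5\pi/8,7\pi/8]$ with $\bk$. For this $\bl$,
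\begin{align*}
 |\det(\bl,\bk)|\ge c|\bk|,\qquad
 |\bl-\bk|^2-|\bk|^2\ge-2\bk\cdot\bl\ge c|\bk|,\qquad |\bl-\bk|\le3|\bk|,
\end{align*}
so $|\bl-\bk|\,|\Gamma(\bl-\bk,\bk)|\ge c|\bk|^{-1}$ by \eqref{eq:Gamma}.
Summing over $\bk$ and the eight vectors, we find one $\bl$ for which
\begin{align*}
 \sum_{\substack{0<|\bk|\le4M\\ \bk\ne\bl}}
 |\bl-\bk|^2\,\Gamma(\bl-\bk,\bk)^2|\widehat p(\bk)|^2
 \ge c\sum_{0<|\bk|\le4M}\frac{|\widehat p(\bk)|^2}{|\bk|^2}
 \ge\frac c2\|p\|_{H^{-1}}^2.
\end{align*}
The last step uses $\sum_{|\bk|>4M}|\widehat p(\bk)|^2\le1/4$. The Fourier
coefficient of $\cS(g,p)$ at $\bl$ is
$\sum_{\bk\ne0,\bl}\Gamma(\bl-\bk,\bk)\widehat g(\bl-\bk)\widehat p(\bk)$. By
the equality case of Cauchy--Schwarz, its modulus is at least
$c\|p\|_{H^{-1}}$ for some complex $g$ with the stated frequencies and
$\|g\|_{H^{-1}}=1$. The real or the imaginary part of $g$ retains half of
this bound. Take $\vartheta$ to be the argument of the resulting coefficient.
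\end{proof}

We apply this perturbation as a short pulse at the start of the time
interval, and condition on all the noise except its coordinate along the
pulse.

\begin{proposition}\label{prop:small-ball}
There are $M_0,C<\infty$ such that, for all $M\ge M_0$, $v\in H^b$,
$\varepsilon>0$ and all unit vectors $p$ with $\|p\|_{H^1}\le2M$,
\begin{align*}
 \bP_v\bigl\{\|Z\|_{C([0,1/M];H^2)}<M^{1/4},\
 \|U(1/M,0)p\|\le\varepsilon\bigr\}\le CM^{a/2+7}\varepsilon.
\end{align*}
\end{proposition}

\begin{proof}
Set $T=1/M$, $R=M^{1/4}$ and $\rho_0=p$. Then $R\sqrt T=M^{-1/4}\le c_0$ for
large $M$. Put $d=\|p\|_{H^{-1}}$, so that $d\ge1/(2M)$ by interpolation.

\emph{The pulse.} Take $g,\varphi$ from Lemma~\ref{lem:transfer}, fix
$0\le\beta\in C_c^\infty(0,1)$ with integral one, and let
$h_t=M^3\beta(M^3t)g$. Then
\begin{align}\label{eq:hY}
 \|h\|_{L^1H^{-1}}\le1,\qquad \|Y\|_{CH^{-1}}\le d,\qquad
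 \|\varphi\|_{H^4}\le4.
\end{align}
For $t\le M^{-3}$ we have
$\|Y_t-p\|_{H^{-1}}\le\nu t\|p\|_{H^1}\le4\nu d/M$. Hence, by
\eqref{eq:product-low} and for large $M$,
\begin{align}\label{eq:leading}
 \ip{\cI(h,Y)_T}{\varphi}
 =\int_0^TM^3\beta(M^3t)\,e^{-\nu|\bl|^2(T-t)}\ip{\cS(g,Y_t)}{\varphi}\dd t
 \ge\frac{c_1d}2.
\end{align}

\emph{The Gaussian coordinate.} Let $\kappa=Q^{-1}(\partial_th-\nu\Delta h)$,
so that $h_t=\int_0^te^{\nu(t-s)\Delta}Q\kappa_s\dd s$. By \eqref{eq:q},
$\|Q^{-1}g\|\le CM^{a/2+1}$ and $\|Q^{-1}\Delta g\|\le CM^{a/2+3}$. Therefore
$0<\|\kappa\|_{L^2H}\le CM^{a/2+6}$. Define
\begin{align*}
 \xi=\|\kappa\|_{L^2H}^{-2}\int_0^T\ip{\kappa_t}{\mathrm dW_t},\qquad
 Z^\perp=Z-\xi h.
\end{align*}
The It\^o isometry gives $\bE[\xi Z_t]=\bE[\xi^2]h_t$. Thus the jointly
Gaussian variables $\xi$ and $Z^\perp$ are independent. The density of $\xi$
is bounded by $\|\kappa\|_{L^2H}$.

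\emph{Monotonicity.} Freeze $Z^\perp$ and regard $\xi$ as a real parameter.
By convexity of the norm,
\begin{align*}
 J=\{\xi\in\R:\|Z^\perp+\xi h\|_{CH^2}<R\}
\end{align*}
is an open interval, possibly empty. On $J$ we may differentiate
\eqref{eq:mild}. Since $\cI$ is symmetric,
\begin{align*}
 \partial_\xi w=\cR_wh,\qquad \rho=\cR_wY,\qquad
 \partial_\xi\rho=\cR_w\,\cI(\cR_wh,\cR_wY).
\end{align*}
In the last expression, replace the three operators $\cR_w$ by the identity,
using \eqref{eq:local} in $CH^{-4}$, $L^1H^{-1}$ and $CH^{-1}$ respectively.
By \eqref{eq:I-low} and \eqref{eq:hY},
\begin{align*}
 \|\partial_\xi\rho-\cI(h,Y)\|_{CH^{-4}}\le CM^{-1/4}d.
\end{align*}
Together with \eqref{eq:leading}, this gives, for large $M$,
\begin{align*}
 \partial_\xi\ip{\rho_T}{\varphi}\ge\frac{c_1d}4\ge\frac{c_1}{8M}
 \qquad\text{throughout }J.
\end{align*}
Since $|\ip{\rho_T}{\varphi}|\le\|\rho_T\|$, the set of $\xi\in J$ with
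$\|\rho_T\|\le\varepsilon$ has Lebesgue measure at most
$16M\varepsilon/c_1$. Multiply by the bound on the density of $\xi$ and
integrate over $Z^\perp$.
\end{proof}

\subsection{Dyadic descent}

Recall that $N_t=\|\rho_t\|_{H^1}/\|\rho_t\|$. A large value of $N_t$ forces
the rapid decay that has just been shown to be unlikely.

\begin{proposition}\label{prop:moments}
For every $r\ge1$ and every initial law on $\mathsf X$ with base marginal
$\mu$, one has $\sup_{t\ge1}\bE N_t^r<\infty$.
\end{proposition}

\begin{proof}
We claim that, for all sufficiently large $M$ and all $t>1/M$,
\begin{align}\label{eq:step}
 \bP\{N_t>M\}\le\bP\{N_{t-1/M}>2M\}+C_rM^{-r}.
\end{align}
Put $s=t-1/M$. Let $Z^s$ be defined like $Z$, from the state $w_s$ and the
increments of $W$ after time $s$, and let
$G=\{\|Z^s\|_{C([0,1/M];H^2)}<M^{1/4}\}$. By \ref{B2} and Fernique's theorem,
$\|Z^s\|_{C([0,1];H^2)}$ has finite moments of all orders, and its law does
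not depend on $s$. Hence $\bP(G^c)\le C_rM^{-r}$.

On $G$, \eqref{eq:local} gives $\int_s^t\|w_u\|_{H^2}^2\dd u\le4M^{-1/2}$.
Suppose also that $N_t>M$. For large $M$, \eqref{eq:quotient} shows that
$N_u\ge M/2$ for all $u\in[s,t]$, and \eqref{eq:decay} then gives
\begin{align*}
 \|\rho_t\|\le2e^{-\nu M/8}\|\rho_s\|.
\end{align*}
The Markov property at time $s$ and Proposition~\ref{prop:small-ball}
therefore yield
\begin{align*}
 \bP\bigl(G\cap\{N_s\le2M,\ N_t>M\}\bigr)\le CM^{a/2+7}e^{-\nu M/8}.
\end{align*}
This proves \eqref{eq:step}.

Now let $t\ge1$ and let $M\ge4$ be large. Apply \eqref{eq:step} at the levels
$M,2M,\dots,2^{j-1}M$ in turn. The time steps add up to less than
$2/M\le1/2$, so
\begin{align*}
 \bP\{N_t>M\}\le\bP\Bigl\{\sup_{1/2\le u\le t}N_u>2^jM\Bigr\}+2C_rM^{-r}.
\end{align*}
The supremum is almost surely finite, because $N$ is continuous at positive
times. Letting $j\to\infty$ gives $\bP\{N_t>M\}\le2C_rM^{-r}$. Since $r$ is
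arbitrary, all moments are bounded.
\end{proof}

The moment bound gives existence. It also gives the lower bound on growth
that will be needed for uniqueness.

\begin{corollary}\label{cor:existence}
The semigroup $P_t$ has an invariant probability measure, and
\begin{align}\label{eq:finite}
 \bE_\mu\bigl|\log\|U(t,0)\|\bigr|\le Ct,\qquad t\ge0.
\end{align}
\end{corollary}

\begin{proof}
Start from $w_0\sim\mu$ and a fixed $\rho_0\ne0$. The sets
$\{[p]:\|p\|_{H^1}\le M\|p\|\}$ are compact in $\PP(H)$, so the laws of
$(w_t,[\rho_t])$, $t\ge1$, are tight by Proposition~\ref{prop:moments}. The
Krylov--Bogoliubov theorem gives an invariant measure. By
Lemma~\ref{lem:linear},
\begin{align*}
 -C\int_1^{t+1}\bigl(N_s^2+\|w_s\|_{H^2}^2\bigr)\dd s
 \le\log\frac{\|\rho_{t+1}\|}{\|\rho_1\|}
 \le\log\|U(t+1,1)\|\le C\int_1^{t+1}\|w_s\|_{H^2}^2\dd s.
\end{align*}
Since $\|U(t+1,1)\|$ has the law of $\|U(t,0)\|$, this proves
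\eqref{eq:finite}.
\end{proof}

\section{Accessibility over measurable base sets}
\label{sec:access}

This section finds a family of directions with dense span whose
neighbourhoods are charged by every invariant law, over almost every base
point. The directions come from deterministic controls. The passage from open
to measurable base sets uses only the base equation.

\subsection{The control semigroup}

Let $\cG$ be the operator norm closure of
\begin{align*}
 \{c\,U_f(T,0):c>0,\ T>0,\ f\in L^2(0,T;H^2)\}.
\end{align*}
Paths can be concatenated, so $\cG$ is closed under composition. Call a unit
vector $\psi$ \emph{accessible} if $\psi\in\cG\rho$ for every
$\rho\in H\setminus\{0\}$, and let $\cA$ be the set of accessible vectors.
The first two steps of the next proof are the rotation and seeding controls
of \cite[Section~5.3]{LLL}. Working in $\cG$ removes the need to estimate
their leakage to higher modes.

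\begin{lemma}\label{lem:span}
The linear span of $\cA$ is dense in $H$.
\end{lemma}

\begin{proof}
Let $\Pi_1$ be the orthogonal projection onto the first shell
$E_1=\operatorname{Ker}(\Delta+1)$. Taking $f=0$ shows that
$\Pi_1=\lim_{T\to\infty}e^{\nu T(\Delta+1)}$ belongs to $\cG$. For a real
mean zero trigonometric polynomial $g$, regarded as a constant path,
\eqref{eq:I} gives the operator norm expansion
\begin{align}\label{eq:expansion}
 e^\nu U_{\varepsilon g}(1,0)
 =e^{\nu(\Delta+1)}+\varepsilon\cD_g+O(\varepsilon^2).
\end{align}
Here $\cD_g$ is linear in $g$ and, after complexification,
\begin{align}\label{eq:D}
 \cD_{e_\bn}e_\bk=\Gamma(\bn,\bk)
 \Bigl(\int_0^1e^{\nu(1-(1-t)|\bn+\bk|^2-t|\bk|^2)}\dd t\Bigr)e_{\bn+\bk}.
\end{align}
For each $\bk\ne0$ choose a unit lattice vector $\bl=\bl(\bk)$ with
$\det(\bl,\bk)\ne0$ and $\bk\cdot\bl\le0$. Then
$|\bk-\bl|^2\ge|\bk|^2+1$, so
\begin{align}\label{eq:nonzero}
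 \Gamma(\bl-\bk,\bk)\ne0,\qquad \Gamma(\bk-\bl,\bl)\ne0.
\end{align}

\emph{Moving inside $E_1$.} By \eqref{eq:D}, the operator
$L_g=\Pi_1\cD_g\Pi_1$ equals $\Pi_1\cS(g,\Pi_1\,\cdot\,)$. By
\eqref{eq:expansion}, for every real $t$,
\begin{align*}
 e^{tL_g}\Pi_1=\lim_{n\to\infty}
 \bigl(\Pi_1e^\nu U_{tg/n}(1,0)\Pi_1\bigr)^n\in\cG.
\end{align*}
Take $g=\sin(x_1-\alpha_1)\sin(x_2-\alpha_2)$ and
$\phi_i=\cos(x_i-\alpha_i)$. For $\rho\in E_1$, \eqref{eq:Gamma} gives
$\cS(g,\rho)=\frac12(\partial_1g\,\partial_2\rho-\partial_2g\,\partial_1\rho)$,
whence
\begin{align*}
 L_g\phi_1=\tfrac14\phi_2,\qquad L_g\phi_2=-\tfrac14\phi_1.
\end{align*}
Thus $\cG$ realises all rotations and dilations of the plane
$F(\alpha_1,\alpha_2)=\operatorname{span}\{\phi_1,\phi_2\}$. These planes
cover $E_1$, and $F(\alpha_1',\alpha_2)$ shares a line with each of
$F(\alpha_1,\alpha_2)$ and $F(\alpha_1',\alpha_2')$. Hence any nonzero vector
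of $E_1$ is sent to any other by an element of $\cG$.

\emph{Reaching $E_1$.} Suppose that $\rho\ne0$ and $\Pi_1\rho=0$. Pick $\bk$
with $\widehat\rho(\bk)\ne0$ and let $\bl=\bl(\bk)$. By \eqref{eq:D} and
\eqref{eq:nonzero}, the coefficient of $\cD_{e_{\bl-\bk}}\rho$ at $\bl$ is
nonzero. So $\Pi_1\cD_g\rho\ne0$ for $g$ equal to the real or the imaginary
part of $e_{\bl-\bk}$, and $\Pi_1U_{\varepsilon g}(1,0)\rho\ne0$ for small
$\varepsilon>0$. Since $\Pi_1\in\cG$, the previous step now gives
$E_1\setminus\{0\}\subset\cG\rho$ for every $\rho\ne0$.

\emph{Leaving $E_1$.} It follows that every nonzero vector of $\cG E_1$ is a
multiple of an accessible vector. By \eqref{eq:expansion}, the closed span of
$\cA$ contains $\cD_gE_1$ for all $g$. Its complexification therefore
contains $\cD_{e_{\bk-\bl}}e_\bl$ for every $\bk\ne0$ and $\bl=\bl(\bk)$. By
\eqref{eq:nonzero}, this is a nonzero multiple of $e_\bk$.
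\end{proof}

\subsection{From open sets to measurable sets}

Every invariant law of $P_t$ has base marginal $\mu$, by \ref{B2}. The next
proposition will allow us to choose typical points of two such laws over the
same base state.

\begin{proposition}\label{prop:fibre}
Let $\hmu$ be an invariant probability measure of $P_t$, let $\psi\in\cA$,
and let $V$ be an open neighbourhood of $[\psi]$. Then $\hmu(A\times V)>0$
for every Borel set $A\subset H^b$ with $\mu(A)>0$.

Consequently, if $\mathsf Y\subset\mathsf X$ is Borel and
$\hmu(\mathsf Y)=1$, then for $\mu$ almost every $v$ there is $[p]\in V$ with
$(v,[p])\in\mathsf Y$.
\end{proposition}

\begin{proof}
First let $O\subset H^b$ be open and nonempty, and take $z=(v,[p])$ in the
support of $\hmu$. Since $\psi\in\cG p$, there are $T$ and $f$ with
$[U_f(T,0)p]\in V$. Lemmas~\ref{lem:linear}(i) and~\ref{lem:support} give
$P_T(z,O\times V)>0$. By the Feller property this persists near $z$, so
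invariance yields
\begin{align}\label{eq:open}
 \hmu(O\times V)>0.
\end{align}

Now let $\mu(A)>0$. We may assume that $A$ lies in an open ball
$\mathsf B\subset H^b$. Choose $\eta\in(0,1/3)$ so that $[\rho]\in V$
whenever $\|\rho-\psi\|<3\eta$, and let $V'$ be the open ball of radius
$\eta$ about $[\psi]$. Choose $R$ so that
$\bP_v\{\|Z\|_{C([0,1];H^2)}<R\}\ge1/2$ for all $v\in\mathsf B$. On this
event, \eqref{eq:local} gives, for small $t$ and every unit vector $p$,
\begin{align*}
 \|U(t,0)p-\psi\|\le CR\sqrt t+\|p-\psi\|+\|e^{\nu t\Delta}\psi-\psi\|.
\end{align*}
Hence there is $t_0>0$ such that
\begin{align}\label{eq:stay}
 P_t(z,H^b\times V)\ge\tfrac12,\qquad z\in\mathsf B\times V',\quad t\le t_0.
\end{align}

The operators $P_t^{\rm base}$ are contractions on $L^2(\mu)$. As $t\to0$
they converge strongly to the identity, because paths are continuous and
bounded continuous functions are dense. So, for some $t\in(0,t_0]$, the set
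\begin{align*}
 O=\{v\in\mathsf B:P_t^{\rm base}(v,A)>1/2\}
\end{align*}
is nonempty. It is open by Lemma~\ref{lem:SF}. By \eqref{eq:stay},
$P_t(z,A\times V)>0$ for all $z\in O\times V'$, and this set has positive
measure by \eqref{eq:open} with $V'$ in place of $V$. Invariance gives
$\hmu(A\times V)>0$.

Finally, disintegrate $\hmu=\mu(\mathrm dv)\,\hmu_v(\mathrm d[p])$. By what
was just proved, $\{v:\hmu_v(V)=0\}$ is $\mu$ null. For almost every $v$ the
section of $\mathsf Y$ over $v$ has full $\hmu_v$ measure, and therefore
meets $V$.
\end{proof}

\section{Comparable growth and uniqueness}
\label{sec:uniqueness}

This section combines the growth bound \eqref{eq:finite} with accessibility.
All comparisons are made over a single base trajectory.

\subsection{A direction of comparable growth}

The first unit of time nearly annihilates the complement of a finite
dimensional space. By \eqref{eq:finite}, it costs only a bounded amount of
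logarithmic growth on average. One of finitely many accessible vectors must
therefore attain a fixed fraction of the norm of the cocycle.

\begin{lemma}\label{lem:growth}
There are $\psi\in\cA$, numbers $\delta,\theta>0$ and a Borel set
$A\subset H^b$ with $\mu(A)>0$ such that the events
$\cE_t=\{\|U(t,0)\psi\|\ge\delta\|U(t,0)\|\}$ satisfy
\begin{align}\label{eq:growth}
 \limsup_{T\to\infty}\frac1T\int_0^T\bP_v(\cE_t)\dd t\ge\theta,
 \qquad v\in A.
\end{align}
\end{lemma}

\begin{proof}
Work under $\bP_\mu$. Put $\Lambda(t)=\bE_\mu\log\|U(t,0)\|$ and
\begin{align*}
 X_t=\log\frac{\|U(t,1)\|\,\|U(1,0)\|}{\|U(t,0)\|}\ge0,\qquad t\ge1.
\end{align*}
By stationarity, $\bE_\mu X_t=\Lambda(t-1)+\Lambda(1)-\Lambda(t)$. Hence
\eqref{eq:finite} gives $C_1>0$ such that, for $T\ge2$,
\begin{align*}
 \int_1^T\bE_\mu X_t\dd t
 =(T-1)\Lambda(1)+\int_0^1\Lambda(t)\dd t-\int_{T-1}^T\Lambda(t)\dd t
 \le C_1T.
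\end{align*}
With $L=4C_1$, Markov's inequality gives
$\int_1^T\bP_\mu\{X_t>L\}\dd t\le T/4$.

By Lemma~\ref{lem:span} there are linearly independent
$\psi_1,\psi_2,\ldots\in\cA$ with dense span. Let $\pi_n$ be the orthogonal
projection onto the span of the first $n$. Since $U(1,0)$ is compact and
nonzero, we can fix $n$ so that the event
\begin{align*}
 G=\bigl\{\|U(1,0)(I-\pi_n)\|\le\tfrac12e^{-L}\|U(1,0)\|\bigr\}
\end{align*}
has probability at least $3/4$. On $G\cap\{X_t\le L\}$,
\begin{align*}
 \|U(t,0)(I-\pi_n)\|\le\tfrac12e^{-L}\|U(t,1)\|\,\|U(1,0)\|
 \le\tfrac12\|U(t,0)\|,
\end{align*}
and consequently
\begin{align*}
 \tfrac12\|U(t,0)\|\le\|U(t,0)\pi_n\|\le C_2\max_{j\le n}\|U(t,0)\psi_j\|,
\end{align*}
where $C_2$ depends only on $\psi_1,\dots,\psi_n$. Set $\delta=1/(2C_2)$ and
$\theta=1/(2n)$. Since
$\int_1^T\bP_\mu(G\cap\{X_t\le L\})\dd t\ge T/2-1$, some $\psi=\psi_j$
satisfies the inequality in \eqref{eq:growth} with $\bP_\mu$ in place of
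$\bP_v$. By the reverse Fatou lemma, the left side of \eqref{eq:growth} has
$\mu$ integral at least $\theta$. It is therefore at least $\theta$ on a set
of positive measure.
\end{proof}

\subsection{Proof of the main theorem}

It remains to start typical points of two ergodic laws near the direction
just found.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:existence} gives existence, and \ref{B2} identifies the
base marginal. Suppose that uniqueness fails. By ergodic decomposition there
are two mutually singular ergodic invariant probability measures $\hmu_1$ and
$\hmu_2$. Take $\psi,\delta,\theta,A$ from Lemma~\ref{lem:growth}. By inner
regularity there are disjoint compact sets
$\mathsf K_1,\mathsf K_2\subset\mathsf X$ with
$\hmu_i(\mathsf K_i^c)<\theta/2$. Let $\eta>0$ be the distance between them.

By Birkhoff's theorem and bounded convergence, $\hmu_i$ almost every $z$
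satisfies
\begin{align}\label{eq:typical}
 \lim_{T\to\infty}\frac1T\int_0^TP_t(z,\mathsf K_i^c)\dd t
 =\hmu_i(\mathsf K_i^c).
\end{align}
Apply Proposition~\ref{prop:fibre} to both measures. Since $\mu(A)>0$, we
obtain one $v\in A$ and unit vectors $p_1,p_2$ with
$\|p_i-\psi\|<\delta\eta/4$ such that $z=(v,[p_i])$ satisfies
\eqref{eq:typical} for $i=1,2$.

Run the base from $v$ and put $z_t^i=(w_t,[U(t,0)p_i])$. On $\cE_t$,
\begin{align*}
 d_\PP\bigl([U(t,0)p_i],[U(t,0)\psi]\bigr)
 \le\frac{2\|U(t,0)(p_i-\psi)\|}{\|U(t,0)\psi\|}
 \le\frac{2\|p_i-\psi\|}{\delta}<\frac\eta2.
\end{align*}
So on $\cE_t$ the points $z_t^1$ and $z_t^2$ are at distance less than
$\eta$, and either $z_t^1\notin\mathsf K_1$ or $z_t^2\notin\mathsf K_2$. Take
probabilities and average in time. Then \eqref{eq:growth} and
\eqref{eq:typical} give
\begin{align*}
 \theta\le\hmu_1(\mathsf K_1^c)+\hmu_2(\mathsf K_2^c)<\theta,
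\end{align*}
a contradiction.
\end{proof}

\subsection{Proof of the Furstenberg--Khasminskii formula}

\begin{proof}[Proof of Corollary~\ref{cor:FK}]
Let $\mathfrak a$ be the integrand in \eqref{eq:FK}. Integration by parts
gives $\ddt\log\|\rho_t\|=\mathfrak a(w_t,[\rho_t])$. By \eqref{eq:decay},
\ref{B2} and Proposition~\ref{prop:moments} with initial law $\hmu$, we have
$\mathfrak a\in L^1(\hmu)$. The measure $\hmu$ is ergodic because it is
unique. Hence, for $\hmu$ almost every $(v,[p])$ and $\bP_v$ almost surely,
\begin{align}\label{eq:limits}
 \frac1t\log\|U(t,0)p\|\to\int\mathfrak a\dd\hmu,\qquad
 \frac1t\log\|U(t,0)\|\to\lambda_1.
\end{align}
It suffices to show that these two constants agree. Take
$\psi,\delta,\theta,A$ from Lemma~\ref{lem:growth}. By
Proposition~\ref{prop:fibre}, \eqref{eq:limits} holds for some $v\in A$ and
some unit vector $p$ with $\|p-\psi\|<\delta/2$. By \eqref{eq:growth} there
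are $t_n\to\infty$ with $\bP_v(\cE_{t_n})\ge\theta/2$, so infinitely many of
these events occur with positive probability. On $\cE_{t_n}$,
\begin{align*}
 \tfrac\delta2\|U(t_n,0)\|\le\|U(t_n,0)p\|\le\|U(t_n,0)\|.
\end{align*}
The two limits in \eqref{eq:limits} are therefore equal.
\end{proof}

\appendix

\section{Base and linearisation estimates}
\label{sec:appendix}

The three lemmas of this appendix are standard, and their proofs are included
for completeness. They rely only on \ref{B1}, \eqref{eq:q} and the bounds
\eqref{eq:product} and \eqref{eq:I}.

\subsection{The tangent evolution}

Suppose that $\partial_t\rho=\nu\Delta\rho+\cS(f,\rho)+F$. For $m\ge2$ and
$0\le s\le m$, \eqref{eq:product} and Young's inequality give
\begin{align}\label{eq:energy}
 \ddt\|\rho\|_{H^s}^2+\nu\|\rho\|_{H^{s+1}}^2
 \le C\|f\|_{H^m}^2\|\rho\|_{H^s}^2+C\|F\|_{H^{s-1}}^2.
\end{align}
By Galerkin approximation, \eqref{eq:tangent} is thus well posed in
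$CH^s\cap L^2H^{s+1}$ when $f\in L^2H^m$. Part (ii) below is the Dirichlet
quotient argument for backward uniqueness \cite{BT73}.

\begin{lemma}\label{lem:linear}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $f\mapsto U_f(T,0)$ is continuous from $L^2H^2$ to the bounded
operators on $H$ in operator norm, and
$\log\|U_f(T,0)\|\le C\|f\|_{L^2H^2}^2$.
\item Let $f\in CH^b$. Then $U_f(T,0)$ is compact. If
$\rho_t=U_f(t,0)\rho_0$ with $0\ne\rho_0\in H$, then $\rho_t$ never vanishes,
$N_t=\|\rho_t\|_{H^1}/\|\rho_t\|$ is $C^1$ on $(0,T]$, and
\begin{align}
 \ddt\log N_t&\le C\|f_t\|_{H^2}^2,\label{eq:quotient}\\
 \Bigl|\ddt\log\|\rho_t\|+\nu N_t^2\Bigr|
 &\le\frac\nu2N_t^2+C\|f_t\|_{H^2}^2.\label{eq:decay}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use \eqref{eq:energy} with $s=0$, $m=2$ and Gronwall's inequality.
The norm bound is the case $F=0$. If $\rho'$ solves \eqref{eq:tangent} with
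coefficient $f'$, then $\rho-\rho'$ solves the forced equation with
$F=\cS(f-f',\rho')$, and $\|F\|_{H^{-1}}\le C\|f-f'\|_{H^2}\|\rho'\|$. This
gives continuity.

For (ii), \eqref{eq:energy} with $s=1$ and then $s=0$ gives
\begin{align*}
 \|\rho_T\|_{H^1}^2\le C_{f,T}\int_0^T\|\rho_t\|_{H^1}^2\dd t
 \le C_{f,T}'\|\rho_0\|^2,
\end{align*}
which proves compactness. Repeating this gain shows that $\rho$ is continuous
in $H^3$, and hence $C^1$ in $H^1$, at positive times. Put $S=\cS(f,\rho)$,
so that $\|S\|\le C\|f\|_{H^2}\|\rho\|_{H^1}$. As long as $\rho\ne0$,
\begin{align*}
 \ddt\log\|\rho\|=-\nu N^2+\frac{\ip{S}{\rho}}{\|\rho\|^2},
\end{align*}
which gives \eqref{eq:decay}. The vector $\zeta=(-\Delta-N^2)\rho$ is
orthogonal to $\rho$, so
\begin{align*}
 \frac12\ddt N^2=\frac{\ip{\zeta}{\partial_t\rho}}{\|\rho\|^2}
 =\frac{-\nu\|\zeta\|^2+\ip{\zeta}{S}}{\|\rho\|^2}
 \le\frac{\|S\|^2}{4\nu\|\rho\|^2}\le C\|f\|_{H^2}^2N^2.
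\end{align*}
This is \eqref{eq:quotient}. If $\rho$ had a first zero $t_*>0$, then on
$[t_*/2,t_*)$ the quotient $N$ would be bounded by \eqref{eq:quotient}, and
$\log\|\rho\|$ would be bounded below by \eqref{eq:decay}. This contradicts
continuity at $t_*$.
\end{proof}

\subsection{The base process}

Since every Fourier mode is forced, the base can follow any prescribed path
approximately.

\begin{lemma}\label{lem:support}
For all $v\in H^b$ and $T>0$, the law of $(w|_{[0,T]},w_T)$ under $\bP_v$ has
full support in $L^2H^2\times H^b$.
\end{lemma}

\begin{proof}
The pairs $(f,f_T)$ with $f\in CH^b$ and $f_0=v$ are dense in
$L^2H^2\times H^b$. Fix such an $f$ and put $Z^f=f-\frac12\cI(f,f)$. The
stochastic convolution is a centred Gaussian variable in
$\{h\in CH^b:h_0=0\}$. Its Cameron--Martin space contains all smooth paths in
this space with finitely many Fourier modes, and is therefore dense. So
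$\|Z-Z^f\|_{CH^b}<\varepsilon$ with positive probability, for every
$\varepsilon>0$. We have
\begin{align*}
 w-f=Z-Z^f+\tfrac12\cI(w+f,w-f).
\end{align*}
On the preceding event, Gronwall's inequality with kernel $(t-s)^{-1/2}$
gives $\|w_t-f_t\|_{H^b}\le C_{f,T}\varepsilon$ until this norm first reaches
one. For small $\varepsilon$ the bound thus holds on all of $[0,T]$.
\end{proof}

The strong Feller property for noise of this type goes back to \cite{FM95}.
We verify it in $H^b$ by the usual coupling with an adapted change of
measure, as in \cite{ATW06}.

\begin{lemma}\label{lem:SF}
For every $T>0$ and every Borel set $A\subset H^b$, the function
$v\mapsto P_T^{\rm base}(v,A)$ is continuous on $H^b$.
\end{lemma}

\begin{proof}
Let $w$ start from $v$. Fix a smooth $\chi:[0,T]\to[0,1]$ with $\chi=1$ on
$[0,T/2]$ and $\chi(T)=0$. For $v'\in H^b$, let $y$ be the maximal $H^b$
solution of
\begin{align*}
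 \partial_ty=\nu\Delta y+\cS\bigl(w+\tfrac12\chi y,\,y\bigr),\qquad
 y_0=v'-v.
\end{align*}
It is adapted. The path $w+\chi y$ starts from $v'$ and solves
\eqref{eq:sns} with the additional drift $Q\kappa$, where
$\kappa=\chi'Q^{-1}y$. If $y$ exists up to time $T$, this path ends at $w_T$.

Let $v'\to v$ along a sequence, and fix a path $w\in CH^b\cap L^2H^{b+1}$. By
\eqref{eq:energy} with $s=m=b$, the solution $y$ eventually exists on $[0,T]$
and tends to zero in $CH^b\cap L^2H^{b+1}$. Now use \eqref{eq:energy} with
$s=m=b+1$, starting from a time in $[0,T/2]$ at which $\|y\|_{H^{b+1}}^2$ is
at most its mean over that interval. It gives $y\to0$ in
$L^2(T/2,T;H^{b+2})$. Since $b+2>a/2$, \eqref{eq:q} implies that
$\kappa\to0$ in $L^2H$.

Given $\varepsilon>0$, let $\sigma$ be the first time $t\le T$ at which
$\|y_t\|_{H^b}\ge1$ or $\int_0^t\|\kappa_s\|^2\dd s\ge\varepsilon^2$, with
$\sigma=\infty$ if there is none. Then $\bP\{\sigma\le T\}\to0$. By
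Girsanov's theorem and Pinsker's inequality, the law of
$W+\int_0^{\cdot\wedge\sigma}\kappa_s\dd s$ on $[0,T]$ is within
$\varepsilon$ of the law of $W$ in total variation. The solution from $v'$
driven by this path equals $w_T$ at time $T$ on $\{\sigma=\infty\}$. Hence
\begin{align*}
 |P_T^{\rm base}(v',A)-P_T^{\rm base}(v,A)|
 \le\varepsilon+\bP\{\sigma\le T\}.
\end{align*}
Let $v'\to v$ and then $\varepsilon\to0$.
\end{proof}

\end{document}
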